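\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dive}{\operatorname{div}}

\title{Finitely many exit time moments characterize\\ isoparametric tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savo proved that a smooth bounded domain in an analytic Riemannian manifold is critical for all the exit time moments $T_1,T_2,\dots$ if and only if it is an isoparametric tube, and asked whether the assumption can be weakened. We show that finitely many moments suffice. For every closed analytic manifold $M$ and every $v<|M|$ there is an integer $m$ such that each domain of volume at most $v$ which is critical for $T_1,\dots,T_m$ is an isoparametric tube. The same holds in compact subsets of complete manifolds. Nothing is assumed on the topology of the domain, its thickness or the curvature of its boundary. The first step is a scale invariant curvature estimate for domains critical for $T_1$ and $T_2$. Examples show that $m$ must depend on the metric, and that the theorem is false for smooth metrics.
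\end{abstract}

\noindent{\it Classification AMS 2020}: 58J32, 35N25, 35R35, 53C40

\section{Introduction and main results}

We consider smooth bounded domains $\Omega$ in a complete, connected Riemannian manifold $M$ of dimension $n\geq 2$, and the moments $T_k(\Omega)$ of the exit time of Brownian motion from $\Omega$. We are interested in the domains which are critical for these functionals under volume preserving deformations.

The first moment is the torsional rigidity, and its critical domains are the solutions of Serrin's overdetermined problem. In $\R^n$ they are balls \cite{Se}, but in general this single condition is flexible. Every closed manifold contains small solutions \cite{FM}, and the round sphere contains solutions whose boundary has variable mean curvature \cite{FMW}. At the other extreme, Savo \cite{S3} proved that in an analytic manifold the domains critical for \emph{all} moments are the isoparametric tubes. This rests on his classification of domains whose heat flow is constant along the boundary at all times \cite{S1,S2}. Cavallina and Pinamonti \cite{CP} recently reduced the latter hypothesis to suitable infinite sequences of times.

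These characterizations all impose infinitely many overdetermined conditions. In \cite[Section 1.8]{S3} Savo asks whether criticality for all moments can be weakened, and observes that $T_1$ alone is not enough. In Euclidean space, hyperbolic space and the hemisphere one moment does suffice, by the moving plane method \cite{McD}. That method only produces balls, and we know of no characterization by finitely many moments even in the whole sphere. Our main theorem gives one in every analytic manifold.

\begin{thm}\label{main}
Let $M$ be a complete analytic Riemannian manifold, let $K\subseteq M$ be compact and let $0<v<|M|$. There is an integer $m=m(M,K,v)$ such that, for every smooth domain $\Omega\subseteq K$ with $|\Omega|\leq v$, the following are equivalent:
\begin{itemize}
\item[a)] $\Omega$ is critical for $T_1,\dots,T_m$.
\item[b)] $\Omega$ is critical for $T_k$, for all $k\geq1$.
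\item[c)] $\Omega$ is critical for the heat content at all times.
\item[d)] $\Omega$ is an isoparametric tube.
\end{itemize}
\end{thm}

If $M$ is closed one takes $K=M$. If $M$ is not compact one takes $v=|K|$, and the volume condition is empty.

In the rest of the introduction we give the definitions, state two further results and describe the proof.

\subsection{Exit time moments and critical domains}

Domains are connected. We write $\Sigma=\bd\Omega$, and denote by $N$ the inner unit normal and by $A$ the shape operator of $\Sigma$. Our Laplacian is $\Delta=\dive\nabla$, the opposite of the one in \cite{S3}. Set $u_0=1$ and define $u_k$ by
\begin{equation}\label{hier}
\Delta u_k=-u_{k-1}\quad\text{on }\Omega,\qquad u_k=0\quad\text{on }\Sigma .
\end{equation}
The $k$-th exit time moment is
$$
T_k(\Omega)=k!\int_\Omega u_k=k\int_0^\infty t^{k-1}H_\Omega(t)\,dt,
$$
where $H_\Omega(t)=\int_\Omega e^{t\Delta}1$ is the heat content with Dirichlet boundary conditions. The first variation of $T_k$ along a vector field $X$ is (\cite{McD}, \cite[Appendix 2]{S3})
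$$
-k!\int_\Sigma\langle X,N\rangle\sum_{j=1}^k\bd_Nu_j\,\bd_Nu_{k+1-j}.
$$
Since $\bd_Nu_1>0$, induction shows that $\Omega$ is critical for $T_1,\dots,T_m$ if and only if there are constants $c_k$ with
\begin{equation}\label{crit}
\bd_Nu_k=c_k\quad\text{on }\Sigma,\qquad k=1,\dots,m .
\end{equation}
We then say that $\Omega$ is \emph{$m$-critical}.

\subsection{Isoparametric tubes}

An \emph{isoparametric tube} is a solid tube of constant radius about a closed submanifold, such that each level set of the distance to that submanifold is a smooth hypersurface of constant mean curvature. When a level set has two components, the constant is the same on both. We will use the following result.

\begin{thm}[Savo \cite{S2,S3}]\label{savo}
For a smooth bounded domain in a complete analytic manifold, properties b), c) and d) of Theorem \ref{main} are equivalent.
\end{thm}

Our task is therefore to prove that a) implies b).

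Let $\rho$ be the distance to $\Sigma$ and let $E(t,y)=\exp_y(tN(y))$. The \emph{cut distance} $R(y)$ is the largest $t$ with $\rho(E(t,y))=t$. We denote by $\theta(t,y)$ the signed Jacobian of $E$, normalized by $\theta(0,y)=1$, and we set $\eta=\bd_t\theta/\theta$. For $t<R(y)$ the number $\eta(t,y)$ is the value of $\Delta\rho$ at $E(t,y)$. On an isoparametric tube neither $R$ nor $\theta$ depends on $y$.

\subsection{Two moments control the geometry}

To obtain a uniform $m$ we need a priori estimates. These hold without analyticity, as soon as two moments are critical.

\begin{thm}\label{curv}
Let $M$ be a complete smooth Riemannian manifold, $K\subseteq M$ compact and $0<v<|M|$. There are constants $C,C_k$, depending only on $M,K,v$ and $k$, such that every $2$-critical domain $\Omega\subseteq K$ with $|\Omega|\leq v$ and inradius $\ell$ satisfies
$$
R\geq \ell/C,\qquad |\nabla^kA|\leq C_k\,\ell^{-k-1}\quad(k\geq0)
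$$
at all points of $\Sigma$.
\end{thm}

One moment is not enough here. The periodic Serrin bands of Cerezo, Fern\'andez and Mira \cite{CFM}, rescaled to a common period, give $1$-critical domains in a flat cylinder which develop arbitrarily thin necks.

\subsection{Remarks}

The isoparametric tubes of the round sphere are listed in \cite[Section 1.4]{S3}, and this gives:

\begin{cor}
For each $n$ and each $v<|\Sph^n|$ there is an integer $m$ with the following property. A domain in $\Sph^n$ of volume at most $v$ is $m$-critical if and only if it is bounded by a connected isoparametric hypersurface, or it is a tube about a minimal isoparametric hypersurface whose principal curvatures have equal multiplicities.
\end{cor}

The number $m$ in Theorem \ref{main} cannot be chosen independently of the metric, and analyticity cannot be dropped.

\begin{thm}\label{examples}
Let $n\geq2$.
\begin{itemize}
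\item[a)] For every $m$ there are analytic metrics on $\Sph^n$, arbitrarily $C^\infty$-close to the round one, for which a fixed band about the equator is $m$-critical and is not an isoparametric tube.
\item[b)] There is a smooth metric on $\Sph^n$ with domains $\Omega_m$, $m\geq1$, such that $|\Omega_m|\to0$, and $\Omega_m$ is $m$-critical and is not an isoparametric tube.
\end{itemize}
\end{thm}

Our proof of Theorem \ref{main} is by compactness and gives no explicit value of $m$. We also leave open whether, for a closed manifold, $m$ stays bounded as $v\to|M|$.

\subsection{Scheme of proof}

In Section 2 we prove Theorem \ref{curv}. The boundary of a $2$-critical domain is the free boundary of a Bernoulli problem and of an obstacle problem at the same time, and this forces all blow-ups to be flat.

In Section 3 we show that $m$-critical domains become isoparametric in the limit $m\to\infty$. The main difficulty is to pass from this to exact rigidity for a finite $m$. We measure the defect by a number $\delta$, the oscillation on $\Sigma$ of finitely many normal derivatives of $\eta$. By analyticity, $\delta$ controls the whole oscillation of $\theta$ linearly.

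In Section 4 we prove that $\delta$ also controls, linearly, the oscillation of the boundary flux of the resolvent and a H\"older norm of the defect. The flux is holomorphic in the spectral parameter, and \eqref{crit} says that its oscillation has a zero of order greater than $m$. Hence that oscillation is $o(\delta)$. In Section 5 we divide by $\delta$, pass to the limit and get a contradiction unless $\delta=0$.

Section 6 contains the examples. Two technical lemmas are proved in the appendices.

\section{Proof of the curvature estimate}

\subsection{Normalization and first bounds}

Fix a compact connected smooth region $K'$ containing $K$ in its interior, with $|K'|>v$; take $K'=M$ if $M$ is closed. Functions on $K'$ which vanish on a set of measure at least $|K'|-v$ satisfy a uniform Sobolev inequality. The usual truncation argument then gives
$$
r^2\doteq\max u_1\leq r_0^2,\qquad r_0=r_0(M,K,v).
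$$
\emph{In Sections 2--5 we replace the metric $g$ by $r^{-2}g$.} Thus $u\doteq u_1$ has maximum $1$, and $0\leq u_{k+1}\leq u_k\leq 1$. Since $r\leq r_0$, the rescaled metrics have uniformly bounded geometry near $K'$; in particular ${\rm Ric}\geq-\kappa$ for a fixed $\kappa\geq0$. The letter $C$ denotes constants independent of $\Omega$.

Let $\Omega$ be $2$-critical. Put $a=c_2/c_1$ and $w=u_2-au$, so that
\begin{equation}\label{obstacle}
\Delta w=a-u\quad\text{on }\Omega,\qquad w=0,\quad\nabla w=0\quad\text{on }\Sigma .
\end{equation}

\begin{lemma}\label{first}
The numbers $c_1$, $a$ and the inradius lie in $[1/C,C]$. The area of $\Sigma$ in any unit ball is at most $C$. Moreover
$$
|\nabla u|\leq C,\qquad|\nabla w|\leq Cu\qquad\text{on }\Omega .
$$
\end{lemma}

\begin{proof}
Extend $u$ by zero. Then $\Delta u=-1_\Omega+c_1\,d\sigma$, where $d\sigma$ is the area measure of $\Sigma$. Testing with a cutoff function we get
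\begin{equation}\label{area}
c_1|\Sigma\cap B|\leq C\quad\text{for every ball $B$ of radius at most $1$.}
\end{equation}
Let $B$ be a ball of small radius $b$ centered at a maximum point of $u$. Since $\Delta u\geq-1$, the mean value inequality gives $1\leq C|\Omega\cap B|/|B|+Cb^2$. We fix $b$ so small that $\Omega$ has density at least $1/C$ in $B$.

Next, $K'$ is covered by balls of radius $b$, centered in $K'$, of total volume at most $C|K'|$. As $|K'\setminus\Omega|\geq|K'|/C$, the complement of $\Omega$ has density at least $1/C$ in one of them. Moving the center along a path in $K'$, we find a ball of radius $b$ in which both $\Omega$ and its complement have density at least $1/C$. The relative isoperimetric inequality in this ball and \eqref{area} give $c_1\leq C$.

By the Bochner formula, $|\nabla u|^2+\kappa u^2-2\kappa u$ is subharmonic on $\Omega$. Hence $|\nabla u|^2\leq c_1^2+2\kappa\leq C$, and the inradius is at least $1/C$. So $\Omega$ contains a ball of fixed small radius tangent to $\Sigma$. Comparing $u_1,u_2$ with the functions \eqref{hier} of this ball gives $c_1\geq c_2\geq1/C$. The area bound now follows from \eqref{area}.

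The inradius is at most $C$. For $r$ bounded away from zero this follows from the compactness of $K$. For small $r$ it follows from $u\leq1$, by comparison with a large, almost Euclidean ball.

Finally, the zero extension of $w$ satisfies $|w|\leq1$ and $|\Delta w|\leq1$, so $|\nabla w|\leq C$. The Bochner and Kato inequalities give, weakly on $\Omega$,
$$
\Delta|\nabla w|\geq-|\nabla u|-\kappa|\nabla w|\geq-C .
$$
Thus $|\nabla w|-Cu$ is subharmonic and vanishes on $\Sigma$.
\end{proof}

\subsection{Pointed limits}\label{limits}

We recall some standard facts. Suppose that the ambient geometry is uniformly bounded, that $|A|\leq C$ and $R\geq1/C$, and that $u$ is uniformly Lipschitz, $\Delta u$ is a bounded constant, and $u=0$, $\bd_Nu=c_1\geq1/C$ on $\Sigma$. Boundary estimates bound $u$ in $C^{1,\alpha}$ on a collar of $\Sigma$. The hodograph transform \cite{KN} turns the problem into a uniformly elliptic equation with an oblique boundary condition on a half ball. Schauder estimates then bound all derivatives of $u$ and $A$.

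Consequently, a sequence of such domains with base points on the boundary has a subsequence which converges smoothly, in the pointed sense, to a complete connected manifold with boundary. The cut distances converge too. This follows from the usual proof of their continuity, since a cut point is either focal or reached by two minimizing normal geodesics.

\subsection{Proof of Theorem \ref{curv}}

We use the following consequence of the Friedland--Hayman inequality \cite{FH}: \emph{a continuous nonnegative subharmonic function on $\R^n$ whose positivity set has at least three components cannot be $O(1+|x|)$}. (Its lower order is at least $4/3$.) The idea of applying results of this type to the derivatives of a solution of an obstacle problem is familiar from \cite{CKS}.

By Lemma \ref{first} and Section \ref{limits}, it is enough to bound
$$
s=\min_\Sigma\,\min\{R,1/|A|\}
$$
from below. Suppose that $s\to0$ along a sequence of domains, and choose base points where the minimum is attained. Multiply the metric by $s^{-2}$, and replace $u,w$ by $u/s,w/s^2$. The bounds $|\nabla u|\leq C$, $|\nabla w|\leq Cu$ and the condition $\bd_Nu=c_1$ are preserved.

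Along a subsequence the ambient spaces converge to $\R^n$, the zero extensions of $u$ converge to a Lipschitz function, and the domains converge to a flat manifold with boundary $X$. The interior of $X$ is a component $D$ of $\{u>0\}\subset\R^n$. In the limit $a,c_1>0$ and
$$
\Delta u=0,\quad\Delta w=a,\quad|\nabla w|\leq Cu\quad\text{on }D,
$$
while $\nabla u=c_1N$ and $\nabla^2w=aN\otimes N$ on $\bd X$.

The map $\Phi=\nabla w/u:D\to\R^n$ is bounded, and tends to $(a/c_1)N(y)$ as we approach $y\in\bd X$ along the normal. Let $\mathcal C$ be the closed convex hull of its image. If $\dim\mathcal C\geq2$, then $\mathcal C$ has at least three exposed points. So there are three half spaces $\{\langle e_i,\cdot\rangle>t_i\}$ which cut pairwise disjoint, nonempty pieces from $\mathcal C$. Each of them meets $\Phi(D)$. The functions
$$
f_i=(\bd_{e_i}w-t_iu)_+\quad\text{on }D,\qquad f_i=0\quad\text{outside }D,
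$$
are then nonzero and have disjoint positivity sets. They are bounded by $Cu$, hence continuous and of linear growth. They are harmonic where positive, hence subharmonic. Their sum contradicts the Friedland--Hayman theorem.

Therefore $\mathcal C$ lies on a line, and $N$ takes at most two values. So $\bd X$ is totally geodesic, and $D$ is a half space or a slab. On a slab, $u$ would be a bounded harmonic function with zero boundary values, hence zero. On a half space $A=0$ and $R=\infty$, which contradicts $\min\{R,1/|A|\}=1$ at the base point. \qed

\section{The limit of many moments}

From now on $M$ is analytic, and all domains are normalized and $2$-critical. By Theorem \ref{curv} we can fix a small $\eps>0$ and a large $L$, independent of the domain, such that
$$
4\eps\leq R\leq L-1,\qquad \theta\geq\tfrac12\quad\text{on }[0,4\eps]\times\Sigma .
$$
We set $h_j(y)=\bd_t^j\eta(0,y)$ for $j\geq0$.

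\subsection{Two lemmas}

The first lemma contains all that we use of analyticity. It is proved in Appendix~1.

\begin{lemma}\label{bautin}
The functions $\theta(\cdot,y)$ belong to a fixed compact subset of $C^\infty[0,L]$ which consists of analytic functions. There are an integer $d\geq1$ and constants $C_k$, independent of the domain, such that for all $y,y'\in\Sigma$
$$
\|\theta(\cdot,y)-\theta(\cdot,y')\|_{C^k[0,L]}\leq C_k\max_{j<d}|h_j(y)-h_j(y')| .
$$
\end{lemma}

The same bound then holds for $\eta$ on any interval where $\theta\geq1/C$.

The second lemma is a resolvent version of the short time argument of \cite{S1}, in a form which needs no tangential derivatives. It is proved in Appendix 2.

\begin{lemma}\label{high}
Let $Y$ be a manifold, not necessarily compact or connected, and endow $[0,\eps)\times Y$ with a smooth metric $d\rho^2+g_\rho$. Let $\eta_0\in C^\infty[0,\eps]$. Let $P(\rho,y)$ be continuous together with all its $\rho$-derivatives, with $P(\cdot,y_0)=0$ for some $y_0$. Suppose that for each positive integer $z$ there are a function $U_z(\rho)$, a function $V_z$ of class $C^1$ up to $\rho=0$, and a constant $e(z)$, such that
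\begin{gather*}
U_z''+\eta_0U_z'=zU_z,\qquad U_z(0)=1,\qquad0\leq U_z\leq1,\\
(\Delta-z)V_z=-PU_z',\qquad|V_z|\leq Cz^q,\qquad V_z(0,y)=0,\quad\bd_\rho V_z(0,y)=e(z),
\end{gather*}
with $C,q$ fixed. Then all $\rho$-derivatives of $P$, including $P$ itself, vanish on $\rho=0$.
\end{lemma}

\subsection{The flux of the resolvent}

Let $G_z=(z-\Delta)^{-1}$ with Dirichlet boundary conditions. For $z\geq0$ this operator is positive and dominated by $G_0$, whose norm on $L^\infty$ and on $L^1$ is $\max u=1$. By the Neumann series, $G_z$ is holomorphic and has norm at most $2$ on these spaces whenever ${\rm dist}(z,[0,\infty))<1/2$. The function $p_z=1-zG_z1$ solves
$$
\Delta p_z=zp_z\quad\text{on }\Omega,\qquad p_z=1\quad\text{on }\Sigma,
$$
and $p_z=\sum_k(-z)^ku_k$ near $z=0$. Put $F(z,y)=\bd_Np_z(y)$. By \eqref{crit}, on an $m$-critical domain
\begin{equation}\label{zero}
F(z,y)-F(z,y')=O(z^{m+1})\quad\text{as }z\to0,\qquad y,y'\in\Sigma .
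\end{equation}

\subsection{Convergence to isoparametric tubes}

Until the end of Section 5 we consider a sequence of $m$-critical domains with $m\to\infty$. We omit the index and pass to subsequences freely.

\begin{prop}\label{conv}
Along a subsequence there are a number $R_\infty$ and a function $\theta_\infty$ such that $R(y)\to R_\infty$ and $\theta(\cdot,y)\to\theta_\infty$ in $C^\infty[0,L]$, uniformly in $y\in\Sigma$. One of the following holds.

\smallskip
{\rm Focal case:} $\theta_\infty(R_\infty)=0$.

\smallskip
{\rm Slab case:} $\theta_\infty>0$ on $[0,R_\infty]$. For large $m$, on a ball of fixed radius about any cut point, $\rho=\min\{\rho_1,\rho_2\}$. Here $\rho_1,\rho_2$ are the distances to two pieces of $\Sigma$; they are smooth with uniform bounds, and $|\nabla\rho_1-\nabla\rho_2|\geq1$.
\end{prop}

\begin{proof}
By boundary gradient estimates, the functions \eqref{zero} are locally uniformly bounded on a fixed complex neighborhood of $[0,\infty)$. By Montel's theorem they tend to zero for each $z$, uniformly in $y,y'$.

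Take any two sequences of base points on $\Sigma$, and let $X$ be the disjoint union of the two pointed limits. We may assume that $c_1$, $u$ and $p_z$, $z=1,2,\dots$, converge. The limit of $p_z$ has constant normal derivative on all of $\bd X$. Fix $y_0\in\bd X$, put $\eta_0=\eta(\cdot,y_0)$, and let $U_z$ solve $U''+\eta_0U'=zU$ with $U(0)=1$, $U(\eps)=0$. Lemma \ref{high} applies to $P=\eta-\eta_0$ and $V_z=p_z-U_z(\rho)$. By analyticity in $t$, we get $\theta(t,y)=\theta_\infty(t)$ for all $y\in\bd X$.

Define $U$ by $U(0)=0$ and $\theta_\infty U'=c_1-\int_0^t\theta_\infty$. Off the cut locus, $u-U(\rho)$ is harmonic and has zero Cauchy data, so it vanishes. We claim that $\theta_\infty U'$ vanishes at $t=R(y)$. If the cut point of $y$ is focal, this holds because $|U'|=|\nabla u|$ is bounded. Otherwise two minimizing normal geodesics reach that point with different velocities. The gradient of $u$ equals $U'(R(y))$ times each of them, so $U'(R(y))=0$. Hence
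$$
\int_0^{R(y)}\theta_\infty=c_1 .
$$
As $\theta_\infty>0$ on $[0,R(y))$, the function $R$ is constant on $\bd X$. The base points were arbitrary, so the convergence is uniform.

Suppose $\theta_\infty(R_\infty)>0$. At a cut point of $X$ we then have $\nabla^2u=-\xi\otimes\xi$, where $\xi$ is the velocity of any minimizing normal geodesic. So there are exactly two such geodesics, and they are opposite and not focal. The last assertion follows by the inverse function theorem.
\end{proof}

\section{Linear estimates}

With $d$ as in Lemma \ref{bautin}, define the \emph{defect} of $\Omega$ by
$$
\delta=\max_{j<d}\,\osc_\Sigma h_j .
$$
Given a reference point $y_0\in\Sigma$ we write
$$
\theta_0=\theta(\cdot,y_0),\qquad\eta_0=\eta(\cdot,y_0),\qquad P=\eta-\eta_0 .
$$
By Lemma \ref{bautin}, $\theta-\theta_0$ and its $t$-derivatives are $O(\delta)$ on $[0,L]$. The same is true of $P$ on $[0,4\eps]$, and up to the cut locus in the slab case. All the estimates of this section hold for large $m$, with constants independent of $m$ and $y_0$. We allow $\delta=0$.

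\subsection{The width of a slab}

\begin{lemma}\label{width}
In the slab case, $\osc_\Sigma R\leq C\delta$.
\end{lemma}

\begin{proof}
Otherwise $\delta'=\osc R>0$ and $\delta/\delta'\to0$ along a subsequence. Let $y_0,y_1$ be a minimum and a maximum point of $R$, and let $R_0=R(y_0)$. The cut locus $\Gamma$ is a hypersurface with uniformly bounded geometry. It is doubly covered by $\Sigma$, and $R$ corresponds to $\rho|_\Gamma$.

\smallskip
{\bf Step 1: $|\nabla R|\leq C\delta'$.} Put locally $\sigma=\rho_1+\rho_2$ and $\tau=\rho_1-\rho_2$. Then $\Gamma=\{\tau=0\}$ and $\sigma=2R$ on $\Gamma$. Since $\langle\nabla\sigma,\nabla\tau\rangle=0$, the function $\sigma$ is constant along the gradient lines of $\tau$. Computing $\Delta\sigma$ in coordinates adapted to these lines we obtain, on $\Gamma$,
$$
|\nabla\tau|\,\dive_\Gamma\big(|\nabla\tau|^{-1}\nabla_\Gamma\sigma\big)=\Delta\rho_1+\Delta\rho_2=2\eta_0(R_0)+O(\delta').
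$$
We know that $\sigma-2R_0=O(\delta')$ on $\Gamma$. Testing with a bump function shows that the constant $\eta_0(R_0)$ is $O(\delta')$. The interior gradient estimate gives the claim.

\smallskip
{\bf Step 2.} Let $\mu$ be the image on $\Gamma$ of the measure $\theta(R(y),y)\,dy$. Integration by parts along the normal geodesics gives, for smooth $f$,
\begin{equation}\label{kink}
\Delta(f\circ\rho)=f''+\eta f'-f'\mu
\end{equation}
in the sense of distributions on $\Omega$. Let $U$ solve $U''+\eta_0U'=-1$ with $U(0)=0$ and $U'(R_0)=0$. Put $V=(u-U(\rho))/\delta'$. Then
\begin{equation}\label{kinkV}
\Delta V=-\frac{PU'}{\delta'}+\frac{U'(R)}{\delta'}\,\mu,\qquad
\frac{U'(R)}{\delta'}=-\frac{R-R_0}{\delta'}+o(1).
\end{equation}
By \eqref{kink}, $-\Delta(\rho+Cu)\geq1+\mu$ for large $C$. So $|V|\leq C(\rho+Cu)\leq C\rho$ by the maximum principle. In particular the constant $e=\bd_NV$ is bounded, and we may assume that it converges.

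Take the pointed limits at $y_0$ and at $y_1$. By Step 1, $(R-R_0)/\delta'$ converges locally uniformly to a function $f$, with $f(y_0)=0$ and $f(y_1)=1$. By \eqref{kinkV}, the limit of $V$ satisfies $\Delta V=-f\mu$. It has Cauchy data $(0,e)$, so $V=e\int_0^\rho\theta_\infty^{-1}$ by unique continuation. Now \eqref{kink} gives $f\equiv e/\theta_\infty(R_\infty)$ on both limits, a contradiction.
\end{proof}

\subsection{Comparison with a radial solution}

\begin{prop}\label{upper}
There are a fixed connected complex neighborhood $S$ of $[0,\infty)$ and a fixed $q$ with the following property. For each $y_0$ there are solutions $U_z$ of $U''+\eta_0U'=zU$, $U(0)=1$, holomorphic in $z\in S$, such that $0\leq U_z\leq1$ for $z\geq0$ and
$$
\sup_{\rho\leq\eps}|p_z-U_z(\rho)|+\sup_{y\in\Sigma}|F(z,y)-U_z'(0)|\leq C(1+|z|)^q\,\delta,\qquad z\in S .
$$
\end{prop}

The proof is a quantitative form of the averaging over equidistants used in \cite{S2}. We average with the signed Jacobian, so that no information on the focal set is needed.

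\begin{proof}
In the slab case let $R_0=R(y_0)$. In the focal case let $R_0$ be the first zero of $\theta_0$. In both cases $R_0\to R_\infty$, uniformly in $y_0$. Indeed $R_0\geq R(y_0)$, and focal points persist under perturbation by the Morse index theorem. Hence, for large $m$ and all $y\in\Sigma$,
\begin{equation}\label{deep}
E(t,y)\in\Omega\cap\{\rho\geq2\eps\}\quad\text{for }2\eps\leq t\leq\max\{R_0,R(y)\}.
\end{equation}

{\bf Step 1: the radial solution.} The Riccati equation gives $\eta_0\leq C$ on $[0,R_0)$. So $\theta_0(t')\leq C\theta_0(t)$ for $t\leq t'\leq R_0$, and the operator
$$
\mathcal Gf(t)=\int_0^t\frac1{\theta_0(s)}\Big(\int_s^{R_0}\theta_0f\Big)ds
$$
is uniformly bounded from $C^0[0,R_0]$ to $C^1[0,R_0]$. It inverts $-(\bd_t^2+\eta_0\bd_t)$ with a Dirichlet condition at $0$ and a Neumann condition at $R_0$.

For $z\geq0$ the operator $z-\bd_t^2-\eta_0\bd_t$ with these conditions obeys the maximum principle, as one sees by testing with the negative part in $L^2(\theta_0dt)$. By the Fredholm alternative $\mathcal G_z=(1+z\mathcal G)^{-1}\mathcal G$ exists, and it is positive and dominated by $\mathcal G$. By the Neumann series it is uniformly bounded on a fixed set $S=\{{\rm dist}(z,[0,\infty))<\eps'\}$, $\eps'\leq1/2$. Put $U=U_z=1-z\mathcal G_z1$. Then
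\begin{equation}\label{ode}
(\theta_0U')'=z\theta_0U,\qquad U(0)=1,\qquad U'(R_0)=0,
\end{equation}
and $0\leq U\leq1$ for $z\geq0$. The functions $U,U'$ on $[0,R_0]$, and $U''$ on $[0,2\eps]$, are bounded by $C(1+|z|)^2$.

\smallskip
{\bf Step 2: an identity.} Let $\psi$ be smooth with compact support in $\{0<\rho<\eps\}$, and let $\phi=G_z\psi$. Then $\|\phi\|_1\leq2\|\psi\|_1$. We write $\phi(t,y)$ for $\phi(E(t,y))$, and set
$$
I(t)=\int_\Sigma\theta\,\bd_t\phi\,dy .
$$
By the Green formula, $I(0)=\int_\Omega p_z\psi$. By the Gauss lemma, $I(t)$ is the integral over $\{t\}\times\Sigma$ of the pullback by $E$ of the flux form of $\nabla\phi$. This remains true beyond cut and focal points. So Stokes' theorem gives
\begin{equation}\label{stokes}
I'(t)=\int_\Sigma\theta\,(\Delta\phi)\circ E\,dy=\int_\Sigma\theta\,(z\phi-\psi)\,dy .
\end{equation}
We integrate $(UI)'$ over $[0,R_0]$. By \eqref{deep}, $\psi(t,y)=0$ for $\eps\leq t\leq R_0$. By \eqref{ode}, for each $y$,
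$$
\int_0^{R_0}\theta_0(U'\bd_t\phi+zU\phi)\,dt=\big[\theta_0U'\phi\big]_0^{R_0}=0 .
$$
We obtain
\begin{equation}\label{dual}
\int_\Omega\big(p_z-U(\rho)\big)\psi=U(R_0)I(R_0)-\int_0^{R_0}\!\!\int_\Sigma(\theta-\theta_0)(U'\bd_t\phi+zU\phi)\,dy\,dt .
\end{equation}

{\bf Step 3: the estimate.} We write $\lesssim$ for an inequality up to a factor $C(1+|z|)^q$. For $(t,y)$ as in \eqref{deep}, we have $\Delta\phi=z\phi$ on the ball of radius $\eps$ about $E(t,y)$. Interior estimates bound $|\phi|+|\nabla\phi|$ at the center by the $L^1$ norm of $\phi$ on this ball. A given point lies in that ball only for a set of $y$ of bounded area, by Lemma \ref{first}. Therefore, for each $t\geq2\eps$,
\begin{equation}\label{slice}
\int\big(|\phi|+|\bd_t\phi|\big)(t,y)\,dy\lesssim\|\psi\|_1,
\end{equation}
where the integral is over the $y$ allowed in \eqref{deep}.

This bounds the part $t\geq2\eps$ of the double integral in \eqref{dual}. On $[0,2\eps]$ we integrate the term containing $\bd_t\phi$ by parts, and use \eqref{slice} at $t=2\eps$ and the bound on $\|\phi\|_1$. Thus the double integral is $\lesssim\delta\|\psi\|_1$.

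It remains to estimate $I(R_0)$. In the focal case $\theta(R_0,y)=\theta(R_0,y)-\theta_0(R_0)=O(\delta)$. In the slab case we subtract the identity $\int_\Omega\Delta\phi=-I(0)$ from the integral of \eqref{stokes} and find
$$
I(R_0)=-z\int_\Sigma\int_{R_0}^{R(y)}\theta\phi\,dt\,dy,
$$
where $|R(y)-R_0|\leq C\delta$ by Lemma \ref{width}. In both cases \eqref{slice} gives $|I(R_0)|\lesssim\delta\|\psi\|_1$.

As $\psi$ is arbitrary, $|p_z-U_z(\rho)|\lesssim\delta$ for $\rho\leq\eps$. This difference vanishes on $\Sigma$ and satisfies
\begin{equation}\label{diffeq}
(\Delta-z)\big(p_z-U_z(\rho)\big)=-PU_z' .
\end{equation}
The boundary gradient estimate finishes the proof.
\end{proof}

\subsection{Regularity of the defect}

We must exclude that the defect oscillates faster and faster along $\Sigma$.

\begin{prop}\label{holder}
For $j<d$, the $C^{0,1/2}$ seminorm of $h_j$ on $\Sigma$ is at most $C\delta$.
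\end{prop}

\begin{proof}
We argue by scaling, in the manner of \cite{Si}. Let $\bar h_j$ be the mean value of $h_j$, and set
$$
\delta_1=\max_{j<d}\|h_j-\bar h_j\|_{C^{d-1-j,\,1/2}(\Sigma)},\qquad\beta=d-\tfrac12,
$$
the norms being uniformly local. We will prove $\delta_1\leq C\delta$. Suppose instead that $\delta_1>0$ and $\delta/\delta_1\to0$. By interpolation, all parts of these norms except the top H\"older seminorms are $o(\delta_1)$. So there are $j_0<d$ and points $y_0,y_1$ at distance $s\to0$ such that, in normal coordinates $y$ on $\Sigma$ centered at $y_0$,
\begin{equation}\label{pair}
|D^{d-1-j_0}h_{j_0}(y_1)-D^{d-1-j_0}h_{j_0}(0)|\geq\delta_1s^{1/2}/C .
\end{equation}
We take $y_0$ as the reference point and write $x=(\rho,y)$.

Let $\tau_j$ be the Chebyshev polynomials, and define numbers $M_{kj}$ by
$$
\tau_{j+1}(\sqrt{1+z})=\sum_{k\geq0}M_{kj}z^k .
$$
The functions on the left are linearly independent. So we can fix $J=J(d)$ such that the matrix $(M_{kj})_{0\leq k\leq J,\,0\leq j<d}$ has rank $d$. We assume $m\geq2J+1$.

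\smallskip
{\bf Step 1: functions with zero Cauchy data.} Let $Z_0=1$ and, for $1\leq k\leq2J+1$, let
$$
Z_k''+\eta_0Z_k'=-Z_{k-1},\qquad Z_k(0)=0,\qquad Z_k'(0)=c_k .
$$
The coefficients of $(-z)^k$ in $U_z$ satisfy the same equations. By Proposition \ref{upper} and the Cauchy estimates, their initial slopes are $c_k+O(\delta)$ and they differ from $u_k$ by $O(\delta)$. Hence the functions $f_k=u_k-Z_k(\rho)$ have zero Cauchy data on $\Sigma$, and on $\{\rho\leq\eps\}$
$$
f_0=0,\qquad|f_k|\leq C\delta,\qquad\Delta f_k=-f_{k-1}-PZ_k' .
$$
By Lemma \ref{bautin},
\begin{equation}\label{taylor}
P=\sum_{j<d}\frac{\rho^j}{j!}\big(h_j(y)-h_j(0)\big)+O(\delta\rho^d).
\end{equation}
Let $Q$ be the Taylor polynomial of $P$ of degree $d-1$ at $x=0$, and put $\tilde P=P-Q$. The coefficients of $Q$ are $O(\delta_1)$, and $|\tilde P|\leq C\delta_1|x|^\beta$.

Solve the equations $\Delta q_k=-q_{k-1}-QZ_k'$, $q_0=0$, in formal power series with zero Cauchy data on $\rho=0$, and truncate the series at degree $d+2J+1$. This gives polynomials $q_k$, divisible by $\rho^2$, with coefficients $O(\delta_1)$. On a fixed half ball, the functions $\tilde f_k=f_k-q_k$ are $O(\delta_1)$, have zero Cauchy data, and satisfy
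\begin{equation}\label{tilde}
\Delta\tilde f_k=-\tilde f_{k-1}-\tilde PZ_k'+O(\delta_1|x|^{d+2J}).
\end{equation}

{\bf Step 2: a change of basis.} By the Green formula,
$$
c_{1+i+l}\,|\Sigma|=\int_\Omega u_{i+l}=\int_\Omega u_iu_l .
$$
We claim that the matrix $(c_{1+i+l})_{0\leq i,l\leq J}$ is uniformly positive definite. Let $f=\sum_{l\leq J}b_lu_l$, and let $\chi\geq0$ be a bump function of integral $1$ on a ball $B\subset\Omega$ of radius $\eps$. Then
$$
\int f\,(-\Delta)^k\chi=b_k+\sum_{l>k}b_l\int u_{l-k}\chi .
$$
This triangular system gives $|b|^2\leq C\int_Bf^2$. The collar contains at least $|\Sigma|/C$ disjoint such balls, and the claim follows.

So there are bounded numbers $\alpha_0,\dots,\alpha_J$ such that $\sum_l\alpha_lc_{1+i+l}$ equals $1$ for $i=0$ and $0$ for $1\leq i\leq J$. For $-1\leq i\leq J$ put
$$
W_i=(-1)^i\sum_l\alpha_lZ_{1+i+l},\qquad\Psi_i=(-1)^i\sum_l\alpha_l\tilde f_{1+i+l}.
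$$
For $i\geq0$ we have $W_i''+\eta_0W_i'=W_{i-1}$. The Cauchy data of $W_0$ are $(0,1)$, and those of $W_1,\dots,W_J$ vanish. Hence, for $0\leq i\leq J$,
\begin{equation}\label{chain}
W_i'=\frac{\rho^{2i}}{(2i)!}+O(\rho^{2i+1}),\qquad
\Delta\Psi_i=\Psi_{i-1}-\tilde PW_i'+O(\delta_1|x|^{d+2J}).
\end{equation}

{\bf Step 3: blow-up.} We use the pointwise Schauder estimate (see \cite{CZ}). If $\gamma>0$ is not an integer, and $|f|\leq1$, $|\Delta f|\leq|x|^\gamma$ on a ball, then $f$ differs from a polynomial of degree less than $\gamma+2$ by at most $C|x|^{\gamma+2}$. It is obtained by subtracting from the Green function its Taylor polynomial at $0$. If $f$ vanishes on a half ball, the polynomial must be zero.

Extend $\tilde f_k$ and $\Psi_i$ by zero to $\rho<0$. As the Cauchy data vanish, the extensions are $C^{1,1}$. Induction in \eqref{tilde} gives $|\tilde f_k|\leq C\delta_1|x|^{\beta+2}$, hence the same bound for $\Psi_{-1}$. Induction in \eqref{chain} then gives
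$$
|\Psi_i|\leq C\delta_1|x|^{\beta+2i+2},\qquad0\leq i\leq J .
$$
Consider the rescaled functions
$$
\frac{\tilde P(sx)}{\delta_1s^\beta},\qquad\frac{\Psi_i(sx)}{\delta_1s^{\beta+2i+2}}\quad(-1\leq i\leq J).
$$
Along a subsequence they converge locally uniformly to functions $P^*,\Psi_i^*$ of polynomial growth, and $\Psi^*_{-1}=0$. By \eqref{taylor},
\begin{equation}\label{Hj}
P^*=\sum_{j<d}\frac{\rho^j}{j!}H_j(y),\qquad|H_j(y)|\leq C|y|^{\beta-j}\quad\text{on }\R^{n-1}.
\end{equation}
Here $H_j$ is the limit in $C^{d-1-j}_{\rm loc}$ of the rescaled Taylor remainder of $h_j$. So $H_{j_0}\not\equiv0$ by \eqref{pair}. The functions $\Psi_i^*$ vanish for $\rho\leq0$, and on flat $\R^n$
\begin{equation}\label{model}
\Delta\Psi_i^*=\Psi_{i-1}^*-1_{\{\rho>0\}}\frac{\rho^{2i}}{(2i)!}P^*,\qquad0\leq i\leq J .
\end{equation}

{\bf Step 4: the model problem.} Let $\chi$ be a Schwartz function on $\R^{n-1}$ whose Fourier transform has compact support away from $0$. Let $\Lambda$ be the Fourier multiplier $|\xi|$, and expand
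$$
e^{-\rho\sqrt{\Lambda^2+z}}\chi=\sum_{l\geq0}z^l\chi_l .
$$
The functions $\chi_l$ decay rapidly on $\{\rho\geq-1\}$ and satisfy $\Delta\chi_l=\chi_{l-1}$, with $\chi_{-1}=0$. Fix $k\leq J$, test \eqref{model} with $\chi_{k-i}$ and sum over $0\leq i\leq k$. The terms containing the $\Psi_i^*$ cancel, and we are left with
$$
\sum_{i=0}^k\int_{\rho>0}P^*\frac{\rho^{2i}}{(2i)!}\chi_{k-i}=0 .
$$
An elementary integration gives
$$
\int_0^\infty\frac{\rho^j}{j!}\cosh(\rho\sqrt z)\,e^{-\rho\sqrt{|\xi|^2+z}}\,d\rho=|\xi|^{-j-1}\,\tau_{j+1}\big(\sqrt{1+z/|\xi|^2}\big).
$$
Taking the coefficient of $z^k$, and replacing $\chi$ by $\Lambda^{2k+1}\chi$, we get
$$
\sum_{j<d}M_{kj}\int H_j\,\Lambda^{-j}\chi\,dy=0,\qquad0\leq k\leq J .
$$
By the choice of $J$, each of these integrals vanishes. So the Fourier transform of $H_j$ is supported at $0$, and $H_j$ is a polynomial. The bound \eqref{Hj} holds both near $0$ and near infinity, and $\beta-j$ is not an integer. Thus $H_j=0$ for all $j$, a contradiction.
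\end{proof}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{savo}, we only have to find $m$ such that a) implies b). If there is none, there is a sequence of $m$-critical domains in $K$, of volume at most $v$, with $m\to\infty$, none of which satisfies b). We normalize them and apply Sections 3 and 4.

Suppose that $\delta=0$ for some large $m$. By Proposition \ref{upper}, $F(z,y)$ is then independent of $y$. So $\bd_Nu_k$ is constant for all $k$, and b) holds. Hence $\delta>0$ for all large $m$.

By Proposition \ref{upper}, the holomorphic functions $(F(z,y)-F(z,y'))/\delta$ are locally uniformly bounded on $S$. By \eqref{zero} and Montel's theorem,
\begin{equation}\label{small}
\frac{\osc_\Sigma F(z,\cdot)}{\delta}\to0\qquad\text{for every }z\geq0 .
\end{equation}

Choose $j<d$ and $y_0,y_1\in\Sigma$ with $h_j(y_1)-h_j(y_0)=\delta$. We may assume that $j$ is fixed. With $y_0$ as the reference point, consider on $\{\rho<\eps\}$ the functions
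$$
\hat P=\frac{\eta-\eta_0}{\delta},\qquad V_z=\frac{p_z-U_z(\rho)}{\delta},\qquad z=1,2,\dots
$$
Take the pointed limits at $y_0$ and at $y_1$, and let $Y$ be the disjoint union of their boundaries.

By Lemma \ref{bautin} and Proposition \ref{holder}, every $\rho$-derivative of $\hat P$ is uniformly bounded and equicontinuous. So $\hat P$ converges locally uniformly with all these derivatives, and in the limit
\begin{equation}\label{last}
\hat P(\cdot,y_0)=0,\qquad\bd_\rho^j\hat P(0,y_1)=1 .
\end{equation}
By Proposition \ref{upper} and \eqref{diffeq}, we have $|V_z|\leq Cz^q$ and $(\Delta-z)V_z=-\hat PU_z'$. After a diagonal extraction, $U_z$ converges smoothly and $V_z$ converges locally in $C^1$ up to the boundary, for every positive integer $z$. By \eqref{small}, the normal derivative of the limit of $V_z$ is one and the same constant on all of $Y$.

Lemma \ref{high} now shows that the limit of $\hat P$ vanishes to infinite order on $\rho=0$. This contradicts \eqref{last}, and the proof is complete. \qed

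\section{Proof of Theorem \ref{examples}}

Consider the band $(-b,b)\times\Sph^{n-1}$ with the metric
$$
g_\phi=ds^2+e^{2\phi(s)}f(s)^2g_{\Sph^{n-1}} .
$$
Here $f$ is smooth, even and positive on $[-b,b]$, and $\phi$ ranges over an $(m+1)$-dimensional space $\mathcal V$ of smooth odd functions on $[-b,b]$. The functions $u_k$ depend only on $s$. Define $\mathcal D:\mathcal V\to\R^m$ by
$$
\mathcal D(\phi)=\big(\bd_Nu_k(b)-\bd_Nu_k(-b)\big)_{k=1,\dots,m}.
$$
This map is continuous. It is odd, because $s\mapsto-s$ is an isometry from $g_\phi$ to $g_{-\phi}$. By the Borsuk--Ulam theorem it has a zero on every sphere of $\mathcal V$ centered at the origin. So there are arbitrarily small $\phi\neq0$ for which the band is $m$-critical. If the band were an isoparametric tube, $\Delta\rho$ would take the same value at $s$ and $-s$. Then $\phi+\log f$ would be even, and $\phi=0$.

For a), take $b=\pi/4$, $f=\cos s$, and let $\mathcal V$ be spanned by the functions $\cos^2s\,\sin^{2i+1}s$, $0\leq i\leq m$. The same formula for $g_\phi$ defines an analytic metric on $\Sph^n$.

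For b), start from a smooth rotationally symmetric metric on $\Sph^n$ which contains a product cylinder $[0,1]\times\Sph^{n-1}$. Choose open intervals $I_m\subset(0,1)$ with disjoint closures. On $I_m\times\Sph^{n-1}$ apply the construction with $f=1$ and $\mathcal V\subset C_c^\infty(I_m)$, choosing a zero $\phi_m\neq0$ with $\|\phi_m\|_{C^m}\leq2^{-m}$. The sum $\sum_m\phi_m$ is smooth and defines the required metric. \qed

\section{Appendix 1: proof of Lemma \ref{bautin}}

We use Bautin's ideal of Taylor coefficients, as in the work of Fran\c coise and Yomdin \cite{FY} on Bernstein inequalities.

Let $e$ be an orthonormal frame of the original metric $g$. Let $\mathcal R(t;e)$ be the Jacobi operator along the geodesic tangent to the first vector of $e$, written in the parallel frame. For $r\in\R$ and a symmetric matrix $A$, solve
$$
B''+r^2\mathcal R(rt;e)B=0,\qquad B(0)={\rm Id},\qquad B'(0)=-A .
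$$
Put $\Theta(t;\lambda)=\det B(t)$, where $\lambda=(r,e,A)$. This function is jointly analytic, also at $r=0$. For a normalized domain, $\theta(\cdot,y)=\Theta(\cdot;\lambda)$ with $0<r\leq r_0$, $e$ a frame over $K$, and $|A|\leq C$ by Theorem \ref{curv}. These parameters lie in a fixed compact set $\mathcal K$, which proves the first assertion.

For $\omega=(\lambda,\lambda')$ put $G(t;\omega)=\Theta(t;\lambda)-\Theta(t;\lambda')$, and fix $\omega_0\in\mathcal K\times\mathcal K$. The function $G$ extends to a bounded holomorphic function on $\mathcal U\times\mathcal W$, where $\mathcal U$ is a bounded simply connected neighborhood of $[0,L]$ and $\mathcal W$ is a complex neighborhood of $\omega_0$. Let $\zeta$ map $\mathcal U$ conformally onto the unit disc, with $\zeta(0)=0$, and write
$$
G=\sum_{i\geq0}a_i(\omega)\zeta^i .
$$
The $a_i$ are uniformly bounded on $\mathcal W$. The ring of holomorphic germs at $\omega_0$ is Noetherian. So the ideal generated by all the $a_i$ is generated by $a_0,\dots,a_d$ for some $d\geq1$.

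We now use Cartan's division theorem with bounds \cite[Section II.D]{GR}. It provides a neighborhood $\mathcal W'$ of $\omega_0$ and a constant $C$ such that every bounded holomorphic $f$ on $\mathcal W$, with germ in the ideal, can be written on $\mathcal W'$ as $\sum_{i\leq d}b_ia_i$ with $|b_i|\leq C\sup_{\mathcal W}|f|$. Therefore
$$
|a_l(\omega)|\leq C\max_{i\leq d}|a_i(\omega)|\qquad\text{for all $l$ and all }\omega\in\mathcal W' .
$$
Summing the series and using the Cauchy estimates, we get
$$
\|G(\cdot;\omega)\|_{C^k[0,L]}\leq C_k\max_{i\leq d}|\bd_t^iG(0;\omega)| .
$$
Finitely many sets $\mathcal W'$ cover $\mathcal K\times\mathcal K$, and we take the largest $d$. Finally $\theta(0,y)=1$, and $\bd_t^i\theta(0,y)$ is a universal polynomial in the bounded quantities $h_0(y),\dots,h_{i-1}(y)$. The lemma follows. \qed

\section{Appendix 2: proof of Lemma \ref{high}}

For large $z$, the function $e^{-\sqrt z\rho/2}+e^{-\sqrt z(\eps-\rho)/2}$ is a supersolution of the equation of $U_z$. So $U_z\leq2e^{-\sqrt z\rho/2}$ on $[0,\eps/2]$. Rescaling the equation we see that
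$$
|U_z'|\leq C\sqrt z\,e^{-\sqrt z\rho/2}\quad\text{on }[0,\eps/3],
$$
and that $U_z(t/\sqrt z)\to e^{-t}$ locally in $C^1$.

We argue by induction on $j\geq0$. Assume that $P=\rho^jH(y)+O(\rho^{j+1})$ locally uniformly, with $H$ continuous; this is true for $j=0$. We must show that $H=0$.

Fix $y\in Y$ and a small coordinate half ball $\{|x|<b\}$ centered at $(0,y)$, with the metric Euclidean at the center. There $|PU_z'|\leq Cz^{(1-j)/2}$. For a small fixed $\lambda>0$, the function $e^{\lambda\sqrt z(|x|^2-b^2)}$ is a supersolution for $\Delta-z$. The maximum principle gives
$$
|V_z|\leq Cz^{-(j+1)/2}+Cz^qe^{\lambda\sqrt z(|x|^2-b^2)} .
$$
Thus $z^{(j+1)/2}V_z$ is bounded on $\{|x|<b/2\}$, uniformly in $z$. The functions $z^{(j+1)/2}V_z(x/\sqrt z)$ then converge, locally in $C^1$ up to the boundary, to the unique bounded solution of
$$
(\Delta-1)W=H(y)\,t^je^{-t}\quad\text{on }\{t>0\}\subset\R^n,\qquad W=0\quad\text{on }\{t=0\},
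$$
where $H(y)$ is now a constant. By uniqueness $W$ depends only on $t$. Multiplying by $e^{-t}$ and integrating, we find
$$
\lim_{z\to\infty}z^{j/2}e(z)=W'(0)=-\frac{j!}{2^{j+1}}H(y).
$$
The left hand side does not depend on $y$. So $H$ is constant on $Y$, and $H=H(y_0)=0$. \qed

\end{document}
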